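\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Tr}{Tr}
\newcommand\bx{{\mathbf x}}
\newcommand\bX{{\mathbf X}}
\newcommand\ba{{\mathbf a}}
\newcommand\bb{{\mathbf b}}
\newcommand\bt{{\mathbf t}}
\newcommand\bu{{\mathbf u}}
\newcommand\bw{{\mathbf w}}
\newcommand\one{{\mathbf 1}}
\newcommand\brho{\boldsymbol{\rho}}
\newcommand\bga{\boldsymbol{\gamma}}
\newcommand\bl{\boldsymbol{\ell}}
\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
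\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\cT{{\mathcal T}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\cA{{\mathcal A}}
\newcommand\eps{\varepsilon}

\title{Newton trees without black boxes in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic zero, a reduced polynomial has a Newton tree without black boxes exactly when its discriminant is a monomial times a unit. Both implications fail under wild ramification. We give a replacement for the discriminant which works for every reduced monic polynomial over every complete regular local ring. It is a weighted length $D_s$ of the Newton trees of the curve sections, depending on a real parameter $s$; in the tame case $D_1$ is the order of the discriminant. For $s>1$, the value of $D_s$ on the diagonal section is at least the sum of its values on the transversal sections, and equality holds if and only if there are no black boxes. The range $s>1$ is optimal. We also characterize the irreducible polynomials without black boxes by their value semigroups.
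\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a complete regular local ring with regular system of parameters $\bx=(x_1,\dots,x_d)$ and residue field $\Bbbk$ of characteristic $p\ge0$. The ring $R$ may have mixed characteristic, and $\Bbbk$ may be imperfect. Let $f\in R[z]$ be a reduced monic polynomial of degree $n$.

If $d=1$, the Newton process, in the form given to it by Mac Lane \cite{ML1,ML2}, separates the branches of $f$, and it is recorded by a tree. If $d>1$, the process may meet a projected Newton diagram with several vertices. It then stops, and the tree receives a \emph{black box}.

For $R=\Bbbk[[\bx]]$, with $\Bbbk$ algebraically closed of characteristic zero, Artal Bartolo, Cassou-Nogu\`es, Luengo and Melle Hern\'andez \cite{ACLM} proved that black boxes can be avoided if and only if $f$ is \emph{quasi-ordinary}, that is, its discriminant is a monomial times a unit. They also read the discriminant from the tree. For irreducible $f$ over the same rings, Mourtada and Schober \cite{MS1} obtained an analogous theorem using weighted characteristic polyhedra.

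In positive characteristic neither condition implies the other \cite{MS2}. Mourtada and Schober propose the irreducible polynomials for which the process never gets stuck as the right substitute for quasi-ordinary ones, and call them \emph{Teissier singularities}. This class is defined by the process itself. To our knowledge, nothing was known to play for it the role that the discriminant plays in \cite{ACLM,MS1}.

Our first main result provides such an invariant, for reducible polynomials as well. Each bounded edge $\eps$ of a Newton tree has a degree $e_\eps$, a multiplicity $m_\eps$ and a length $\bl_\eps$. For a real number $s$ put
\[
D_s=\sum_{\eps} e_\eps\, m_\eps\,(m_\eps-1)^s\,\bl_\eps .
\]
Completing the fraction field of $R$ at the $x_i$-adic valuation gives the $i$-th \emph{transversal section} of $f$. Completing it at the order valuation gives the \emph{diagonal section}. These are polynomials over discrete valuation rings, so their trees have no black boxes. Theorem~\ref{main} contains the following statement.
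\begin{quote}\em
Let $s>1$. The number $D_s$ of the diagonal section of $f$ is at least the sum of the numbers $D_s$ of its $d$ transversal sections. Equality holds if and only if the Newton tree of $f$ has no black boxes.
\end{quote}
If $p=0$ or $p>n$, the number $D_1$ is the order of the discriminant, and equality for $s=1$ is the quasi-ordinary condition. In this case, and more generally in the tame case, we recover the characterization of \cite{ACLM} and a formula for the discriminant (Corollary~\ref{tame}). In every positive characteristic the equality criterion is false for $s=1$, and even the inequality is false for $s<1$ (Example~\ref{sharp}).

Our second main result concerns valuations. It is expected in \cite[\S1]{MS2} that Teissier singularities are characterized by the property that all extensions of rational monomial valuations induce the same overweight deformation of a toric variety. Theorem~\ref{semigroup} proves this in terms of the semigroup which defines that toric variety: for $\Bbbk$ algebraically closed, an irreducible $f$ has no black boxes if and only if its value semigroup does not depend on the valuation.

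The Newton maps of \cite{ACLM} extract roots of the $x_i$, which is inseparable in the wild case. We use key polynomials instead. The construction in \S\ref{sec-keys} and \S\ref{sec-tree} combines Mac Lane's augmentations with Hironaka's vertex preparation \cite{Hi}. For irreducible $f$ it is, up to presentation, that of \cite{MS1,MS2} with $\bx$ kept fixed; see also \cite{CMT}. For $d=1$ the trees are close to the Mac Lane cluster pictures of \cite{Mu}. The new arguments begin in \S\ref{sec-div}, where we express $D_s$ by elementary divisors and show that it solves an extremal problem on a Bruhat--Tits building. In \S\ref{sec-sections} we deduce that $D_s$ is superadditive and prove the criterion. The tame case and the semigroups are treated in \S\ref{sec-qo}.

\section{On key polynomials and the Newton process}\label{sec-keys}

\subsection{Basic facts on Newton diagrams}

Bold letters denote $d$-tuples. They are ordered componentwise, and $\ba<\bb$ means $\ba\le\bb$ and $\ba\ne\bb$. We write $\bw\gg0$ if all coordinates of $\bw$ are positive, and call such a $\bw$ \emph{generic} if they are linearly independent over $\Q$. The unit vectors are $\one_1,\dots,\one_d$, and $\one$ is their sum. We say that $\bw$ \emph{selects} a vertex of a polyhedron if this vertex is the only point of the polyhedron where $\ba\mapsto\bw\cdot\ba$ is minimal.

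Let $K$ be the fraction field of $R$, and let $R^\circ=R[1/x_1\cdots x_d]$. Fix representatives of $\Bbbk$ in $R$, including $0$. Every $r\in R^\circ$ has a unique expansion $\sum r_\ba\bx^\ba$ with coefficients among these representatives and exponents bounded below. The \emph{Newton diagram} $\cN(r)$ is the convex hull of the sets $\ba+\R_{\ge0}^d$ with $r_\ba\neq0$. For $\bw\ge0$ let $v_\bw(r)$ be the minimum of $\bw$ on $\cN(r)$. This is the monomial valuation of weight $\bw$. For $\bw\gg0$ the graded ring of $R^\circ$ for $v_\bw$ is $\Bbbk[\bX^{\pm1}]$; see \cite[\S2.1]{CP}.

A \emph{graded field} will be a $\Q^d$-graded ring $G$, finite over $\Bbbk[\bX^{\pm1}]$, whose nonzero homogeneous elements are invertible. Degrees in $\Q^d$ are called \emph{weights}. The weights of $G$ form a lattice, so $G$ is a Laurent polynomial ring over its part of weight zero. In particular $G$ is factorial. If a variable $T$ is given a weight, the factors of a homogeneous element of $G[T]$ are homogeneous.

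\subsection{Frames and keys}

A \emph{frame} is a sequence $\mu=(\phi_0,\bt_0;\dots;\phi_r,\bt_r)$ obtained from the initial frame $(z,\mathbf0)$ by the extensions defined below. Each $\phi_i\in R[z]$ is monic of degree $e_i$, the quotients $n_i=e_{i+1}/e_i$ are integers, and $\bt_{i+1}>n_i\bt_i$ in $\Q^d$.

For every $j\ge0$ there is exactly one product $b_j=\phi_0^{k_0}\cdots\phi_r^{k_r}$ of degree $j$ with $0\le k_i<n_i$ for $i<r$. We call it a \emph{standard monomial}, of weight $\bga_j=\sum k_i\bt_i$. The inequalities $\bt_{i+1}>n_i\bt_i$ imply $\bga_j\le\bga_{j+1}$. For $h=\sum c_jb_j\in R^\circ[z]$, let $\cN_\mu(h)$ be the convex hull of the sets $\cN(c_j)+\bga_j$, and put
\[
\mu_\bw(h)=\min_j\bigl(v_\bw(c_j)+\bw\cdot\bga_j\bigr).
\]
The same formula defines $\mu_\bw$ on $K[z]$. Frames will have the following property, which is clear for the initial one.
\begin{itemize}
\item[(F)] There is a graded field $G$ such that, for all $\bw\gg0$, the function $\mu_\bw$ is a valuation on $R^\circ[z]$ with graded ring $G[T]$. The initial forms of the $b_j$ with $j<e_r$ are a fixed basis of $G$ over $\Bbbk[\bX^{\pm1}]$, of weights $\bga_j$. The initial form of $\phi_r$ is $T$, of weight $\bt_r$.
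\end{itemize}
Here $G[T]$ is graded by the value of $\bw$ on the weights. We say that $h$ is \emph{monomial at $\mu$} if $\cN_\mu(h)$ has only one vertex. Its initial form $\In_\mu(h)\in G[T]$ is then homogeneous and independent of $\bw$.

\begin{definition}
Let $\Psi\in G[T]$ be monic, irreducible and homogeneous, of degree $l$ and weight $\brho=l\bt_r$. A \emph{key} for $\Psi$ is a monic $\phi\in R[z]$ of degree $e=le_r$ which is monomial at $\mu$ and has initial form $\Psi$.
\end{definition}

A key is obtained by lifting $\Psi$ term by term. Its coefficients lie in $R$ because $\bga_j\le\brho$ for $j\le e$. The ring $G'=G[T]/(\Psi)$ is a graded field. The \emph{$\phi$-expansion} of $h$ is $h=\sum a_i\phi^i$ with $\deg a_i<e$.

\begin{lemma}\label{augment}
Let $\phi$ be a key for $\Psi$, let $\bw\gg0$, and let $\tau>\bw\cdot\brho$ be real.
\begin{enumerate}
\item We have $\mu_\bw(h)=\min_i(\mu_\bw(a_i)+i\,\bw\cdot\brho)$. The least $i$ attaining the minimum is the multiplicity of $\Psi$ in the initial form of $h$.
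\item If $a,a'$ have degree $<e$ and $a''$ is the remainder of $aa'$ modulo $\phi$, then $\mu_\bw(a'')=\mu_\bw(a)+\mu_\bw(a')$.
\item The function $\mu_{\bw,\tau}(h)=\min_i(\mu_\bw(a_i)+i\tau)$ is a valuation with graded ring $G'[T']$, where $T'$ is the initial form of $\phi$.
\item If $\phi-\delta$ is another key for $\Psi$ and $\mu_\bw(\delta)\ge\tau$, it defines the same valuation $\mu_{\bw,\tau}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The initial forms of the $a_i$ have degree $<l$ in $T$, so no cancellation can occur between their products with different powers of $\Psi$. This gives (1). Since $\Psi$ is prime, (2) follows.

Write $aa'=a''+q\phi$. By (1) we have $\mu_\bw(q)+\tau>\mu_\bw(a'')$, and the initial form of $a''$ is congruent modulo $\Psi$ to that of $aa'$. So $\mu_{\bw,\tau}$ defines a multiplicative filtration with graded ring $G'[T']$. This ring is a domain, which proves (3).

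In (4), the two valuations agree in degrees $<e$, and each gives value at least $\tau$ to the key of the other. Hence each is at least the other.
\end{proof}

For $\bt\in\Q^d$ with $\bt>\brho$, the sequence $(\mu;\phi,\bt)$ is called an \emph{extension} of $\mu$. It satisfies (F) by Lemma~\ref{augment}(3). This completes the definition of frames.

\subsection{Prepared keys}

Suppose that $f$ is monomial at $\mu$, and that $\Psi$ is a monic irreducible factor of $\In_\mu(f)$, of multiplicity $m\ge1$. Let $\phi$ be a key for $\Psi$, and let $f=\sum a_i\phi^i$ be the $\phi$-expansion. By Lemma~\ref{augment}(1), $a_m$ is monomial at $\mu$, with vertex $\bb$ say, and
\begin{equation}\label{coeff}
\mu_\bw(a_i)\ge\bw\cdot(\bb+(m-i)\brho)\qquad(\bw\gg0),
\end{equation}
with strict inequality for $i<m$. Define the polyhedron
\[
\Delta(\phi)=\operatorname{conv}\bigcup_{i<m}\frac{\cN_\mu(a_i)-\bb}{m-i},
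\]
and let $\tau_\phi(\bw)$ be the minimum of $\bw$ on it. Thus $\tau_\phi(\bw)>\bw\cdot\brho$ for $\bw\gg0$.

By \eqref{coeff}, the terms with $i>m$ never contribute to the initial form of $f$ for $\mu_{\bw,\tau}$. This initial form has degree $m$ in $T'$ if and only if $\tau\le\tau_\phi(\bw)$. It is then a unit times a monic polynomial, and the latter is $T'^m$ if and only if $\tau<\tau_\phi(\bw)$. If $\bw$ selects a vertex $\bu$ of $\Delta(\phi)$ and $\tau=\bw\cdot\bu$, this monic polynomial depends only on $\bu$. We denote it by $F_\bu\in G'[T']$. It is homogeneous when $T'$ has weight $\bu$.

\begin{definition}
The vertex $\bu$ is \emph{solvable} if $F_\bu=(T'-C)^m$ with $C\in G'$. The key $\phi$ is \emph{prepared} if $\Delta(\phi)$ has no solvable vertex.
\end{definition}

\begin{lemma}
There is a prepared key for $\Psi$.
\end{lemma}

\begin{proof}
Let $\bu$ be solvable. Then $C$ is nonzero and homogeneous of weight $\bu>\brho$. Lift it term by term to $\delta\in R[z]$ of degree $<e$. The polynomial $\phi-\delta$ is again a key, and $\mu_\bw(\delta)=\bw\cdot\bu\ge\tau_\phi(\bw)$ for all $\bw\gg0$. By Lemma~\ref{augment}(4) we get $\tau_{\phi-\delta}(\bw)\ge\tau_\phi(\bw)$, with strict inequality if $\bw$ selects $\bu$. So $\Delta(\phi-\delta)\subset\Delta(\phi)\setminus\{\bu\}$.

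Repeat this, always removing a solvable vertex $\bu$ for which $\one\cdot\bu$ is least. Suppose that the procedure does not stop. The removed vertices are distinct nonnegative weights of $G'$, so $\one\cdot\bu\to\infty$, and the keys $\phi^{(j)}$ converge in $R[z]$ to a key $\phi^{(\infty)}$.

Assume that $\Delta(\phi^{(\infty)})$ has a solvable vertex $\bu$, and take a generic $\bw$ selecting it. For large $j$ we have $\mu_\bw(\phi^{(\infty)}-\phi^{(j)})>\bw\cdot\bu$. By Lemma~\ref{augment}(4), $\bu$ is then a solvable vertex of $\Delta(\phi^{(j)})$ for all large $j$. This contradicts the choice of the removed vertices.
\end{proof}

\section{The Newton tree of a polynomial}\label{sec-tree}

\subsection{Construction of the Newton tree}

The vertices of a \emph{Newton tree} $\cT$ of $f$ are frames at which $f$ is monomial. The root is the initial frame, where the initial form of $f$ is its reduction in $\Bbbk[T]$.

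Let $\mu$ be a vertex. For each monic irreducible factor $\Psi$ of $\In_\mu(f)$, choose a prepared key $\phi_\eps$ and draw an edge $\eps$ starting at $\mu$. Its \emph{degree} is $e_\eps=\deg\phi_\eps$, and its \emph{multiplicity} $m_\eps$ is the multiplicity of $\Psi$. We write $\brho_\eps$ for the weight of $\Psi$. There are three cases.
\begin{enumerate}
\item If $\Delta(\phi_\eps)$ is empty, the edge ends with an \emph{arrow-head}. In this case $\phi_\eps^{m_\eps}$ divides $f$, so $m_\eps=1$ because $f$ is reduced.
\item If $\Delta(\phi_\eps)$ has more than one vertex, the edge ends with a \emph{black box}.
\item If $\Delta(\phi_\eps)$ has exactly one vertex $\bt_\eps$, the edge ends at the new vertex $(\mu;\phi_\eps,\bt_\eps)$. There $f$ is monomial, and its initial form is a unit times $F_{\bt_\eps}$. We call $\eps$ \emph{bounded}, of \emph{length} $\bl_\eps=\bt_\eps-\brho_\eps>\mathbf0$.
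\end{enumerate}
If $m_\eps=1$ every vertex is solvable, so we are in case (1). In case (3) the vertex is not solvable, so the edges $\eps'$ which follow $\eps$ satisfy $m_{\eps'}<m_\eps$. Hence $\cT$ is finite. Comparing degrees gives
\begin{equation}\label{conserve}
\sum_{\eps'}e_{\eps'}m_{\eps'}=e_\eps m_\eps ,
\end{equation}
and the same sum over the edges at the root is $n$. If $d=1$, case (2) does not occur.

\begin{definition}
For $s\in\R$ and $1\le c\le n-1$ put
\[
D_s(\cT)=\sum_\eps e_\eps m_\eps(m_\eps-1)^s\bl_\eps,\qquad
\Theta_c(\cT)=\sum_\eps e_\eps m_\eps(m_\eps-c)_+\,\bl_\eps ,
\]
where the sums run over the bounded edges and $y_+=\max(y,0)$.
\end{definition}

Taking second differences, we find
\begin{equation}\label{convex}
D_s=\sum_{c=1}^{n-1}\kappa_c\Theta_c,\qquad \kappa_1=1,\quad \kappa_c=c^s-2(c-1)^s+(c-2)^s\quad(c\ge2),
\end{equation}
for $s>0$. All the $\kappa_c$ are positive when $s>1$.

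\subsection{Curve sections and the criterion}

For $\bw\in\N^d\setminus\{\mathbf0\}$ the valuation $v_\bw$ is divisorial. Let $K_\bw$ be the completion of $K$, and $\cO_\bw$ its valuation ring. If $\bw$ is primitive, the \emph{section} $f_\bw$ is $f$ regarded as an element of $\cO_\bw[z]$. It is reduced, because the valuation ring of $v_\bw$ in $K$ is excellent. The \emph{transversal sections} are the $f_{\one_i}$, and the \emph{diagonal section} is $f_\one$. Unlike in \cite{ACLM}, we do not extend their residue fields.

The construction above applies to $f_\bw$, with $d=1$. We write $D_s(f;\bw)\in\R$ for $D_s$ of a Newton tree of $f_\bw$. For $s>0$, Proposition~\ref{formula} and \eqref{convex} show that it does not depend on the choice of keys.

\begin{theorem}\label{main}
Let $R$ be a complete regular local ring and let $f\in R[z]$ be monic and reduced. Let $s>1$, and let $\bw\gg0$ be a primitive integer vector, for instance $\bw=\one$. Then
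\begin{equation}\label{ineq}
D_s(f;\bw)\ \ge\ \sum_{i=1}^d w_i\,D_s(f;\one_i),
\end{equation}
and the following conditions are equivalent.
\begin{enumerate}
\item[(a)] Some Newton tree of $f$ has no black boxes.
\item[(b)] Every Newton tree of $f$ has no black boxes.
\item[(c)] Equality holds in \eqref{ineq}.
\end{enumerate}
In this case $D_s(\cT)=(D_s(f;\one_1),\dots,D_s(f;\one_d))$ for every Newton tree $\cT$ of $f$.
\end{theorem}

The proof is completed in \S\ref{sec-proof}.

\subsection{Trees which end only with arrow-heads}

Let $\cT$ have no black boxes. We identify an arrow-head with the key $g$ of its edge. If this edge starts at $\mu$, put
\[
\nu^g_\bw(h)=\mu_\bw(h\bmod g)\qquad(h\in K[z],\ \bw\ge0).
\]
For fixed $h$ this is continuous and homogeneous in $\bw$.

\begin{lemma}\label{branches}
Let $g$ be an arrow-head.
\begin{enumerate}
\item The function $\nu^g_\bw$ is a valuation on $K[z]/(g)$. If $\bw\in\N^d\setminus\{\mathbf0\}$, then $g$ is irreducible over $K_\bw$, and $\nu_\bw^g(h)=v_\bw(h(\alpha))$ for every root $\alpha$ of $g$ in an algebraic closure of $K_\bw$.
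\item Let $\bw\gg0$, and let $\eps$ start at a vertex of the path from the root to $g$. If $\eps$ is a bounded edge of this path, then $\nu^g_\bw(\phi_\eps)\ge\bw\cdot\bt_\eps$. If $\eps$ is not on this path, then $\nu^g_\bw(\phi_\eps)=\bw\cdot\brho_\eps$.
\item The polynomial $f$ is the product of the arrow-heads. The degrees of the arrow-heads whose paths contain a given edge $\eps$ add up to $e_\eps m_\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Multiplicativity is Lemma~\ref{augment}(2) for $\bw\gg0$, and it follows by continuity for $\bw\ge0$. For integer $\bw$ it extends by density to $K_\bw[z]/(g)$, which is therefore a field. The valuation of a complete field extends uniquely to a finite extension.

(2) Let $\mu^0,\dots,\mu^r$ be the frames on the path, and put $\phi_{r+1}=g$. By Lemma~\ref{augment}(1) we have $\mu^0_\bw\le\dots\le\mu^r_\bw\le\nu^g_\bw$, and $\mu^i_\bw=\nu^g_\bw$ in degrees $<\deg\phi_{i+1}$. This gives the first assertion. If $\eps$ leaves the path at $\mu^i$, write $\phi_\eps=a+q\phi_{i+1}$ by Euclidean division. The initial forms of the two keys are distinct primes. Hence
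\[
\nu^g_\bw(a)=\mu^i_\bw(a)=\bw\cdot\brho_\eps\le\mu^i_\bw(q\phi_{i+1})<\nu_\bw^g(q\phi_{i+1}).
\]

(3) The assertion on degrees follows from \eqref{conserve}. By (2), different arrow-heads give different functions $\nu^g_\bw$. So by (1) they are different irreducible factors of $f$. Their degrees add up to $n$.
\end{proof}

\section{Elementary divisors}\label{sec-div}

\subsection{Basic facts on norms}

Let $(E,v)$ be a complete discretely valued field. Let $\Omega$ be an algebraic closure of $E$, with valuation ring $\cO$. A \emph{norm} on a finite-dimensional $E$-vector space $V$ is a function
\[
N\Bigl(\sum c_jh_j\Bigr)=\min_j\,(v(c_j)+a_j),
\]
where $(h_j)$ is a basis, called \emph{orthogonal}, and the $a_j$ are real \emph{weights}. The same formula extends $N$ to $\Omega\otimes V$. For an endomorphism $S$ of $\Omega\otimes V$ put
\begin{equation}\label{sigma}
\sigma_k(S,N)=\min_{|I|=|J|=k}\bigl(v(\det S_{IJ})+a_I-a_J\bigr),
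\end{equation}
where $S_{IJ}$ is the submatrix with rows $I$ and columns $J$, and $a_I=\sum_{i\in I}a_i$. This is the operator norm of $\bigwedge^kS$, written additively, so it does not depend on the orthogonal basis. If the weights are rational and $S$ preserves the unit ball $\{N\ge0\}\subset\Omega\otimes V$, then $\sigma_k(S,N)$ is the sum of the $k$ smallest valuations of the elementary divisors of $S$ on this free $\cO$-module.

We use the following standard facts. Every subspace of $V$ is spanned by part of an orthogonal basis. Any two norms have a common orthogonal basis. The norms form the extended Bruhat--Tits building of $\mathrm{GL}(V)$; in a common orthogonal basis, the distance is the Euclidean distance between the weights, and the geodesic is their affine interpolation \cite{BT,Pa}. This building is a complete CAT(0) space \cite[Theorem~11.16]{AB}. Hence every nonempty closed convex subset has a unique point nearest to a given point \cite[Proposition~II.2.4]{BH}.

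Now let $V=E[z]/(f)$, with $f$ monic and reduced. It is a product of fields. The minimum of their valuations is a norm $N_f$ with rational weights. For $\alpha\in\Omega$, let $S_\alpha$ be multiplication by $z-\alpha$ on $\Omega\otimes V$.

\begin{definition}
For $\bw\in\N^d\setminus\{\mathbf0\}$ and $1\le c\le n-1$, take $E=K_\bw$ and put
\[
\theta_c(\bw)=\sum_{\alpha}\sigma_{n-c}(S_\alpha,N_f),
\]
where $\alpha$ runs over the $n$ roots of $f$ in $\Omega$, counted with multiplicity.
\end{definition}

Clearly $\theta_c(q\bw)=q\,\theta_c(\bw)$ for positive integers $q$.

\subsection{Computation from the Newton tree}

\begin{proposition}\label{formula}
If $\cT$ is a Newton tree of $f$ without black boxes, then $\theta_c(\bw)=\bw\cdot\Theta_c(\cT)$ for all $\bw\in\N^d\setminus\{\mathbf0\}$. In particular, for arbitrary reduced $f$ and primitive $\bw$, the number $\theta_c(\bw)$ equals $\Theta_c$ of any Newton tree of $f_\bw$.
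\end{proposition}

\begin{proof}
The second assertion is the first one for $f_\bw$ over $\cO_\bw$. For the first, let $\alpha$ be a root of an arrow-head $g'$. By Lemma~\ref{branches}(3) it suffices to prove
\begin{equation}\label{oneroot}
\sigma_{n-c}(S_\alpha,N_f)=\sum_{\eps}(m_\eps-c)_+\,\bw\cdot\bl_\eps,
\end{equation}
where $\eps$ runs over the bounded edges of the path to $g'$.

By Lemma~\ref{branches}(1), the standard monomials of the factors $K_\bw[z]/(g)$ form an orthogonal basis for $N_f$. In this basis the minors of $S_\alpha$ are values at $\alpha$ of fixed polynomials of $R[z]$. So the left side of \eqref{oneroot} extends to a continuous homogeneous function of $\bw\ge0$, and we may assume $\bw\gg0$.

Fix an arrow-head $g$. Let $(\phi_0,\bt_0;\dots;\phi_r,\bt_r)$ be the last frame of its path, and let $\bl_1,\dots,\bl_r$ be the lengths of the bounded edges. Put $\phi_{r+1}=g$ and $n_r=\deg g/e_r$. Choose $\omega_i\in\Omega$ with $v(\omega_i)=\bw\cdot\bt_i$ and $\omega_0=1$. Put $\pi_{i}=\omega_{i}/\omega_{i-1}^{n_{i-1}}$, so that $v(\pi_i)=\bw\cdot\bl_i>0$. Since $\phi_{i+1}$ is a key,
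\[
\phi_{i+1}=\omega_i^{n_i}\,\psi_i(\phi_0/\omega_0,\dots,\phi_i/\omega_i),
\]
where $\psi_i$ is $Z_i^{n_i}$ plus an $\cO$-linear combination of monomials $Z_0^{k_0}\cdots Z_i^{k_i}$ with $k_j<n_j$.

Suppose that the paths to $g$ and $g'$ share exactly $q$ bounded edges. By Lemma~\ref{branches}(2), the elements $\zeta_i=\phi_i(\alpha)/\omega_i$ lie in $\cO$ for $i\le q$. For $0\le i\le q$ define
\[
\Lambda_i=\cO[Z_i,\dots,Z_r]\big/\bigl(\psi_i-\pi_{i+1}Z_{i+1},\ \dots,\ \psi_{r-1}-\pi_rZ_r,\ \psi_r\bigr),
\]
where $Z_j$ is replaced by $\zeta_j$ for $j<i$. Order the monomials by giving $Z_j$ degree $e_j$ and breaking ties lexicographically, with $Z_0>Z_1>\cdots$. The leading terms of the relations are the pairwise coprime monomials $Z_j^{n_j}$, so the relations form a Gr\"obner basis. Thus $\Lambda_i$ is free over $\cO$, of rank $\deg g/e_i$, on the monomials with $k_j<n_j$. The map $Z_j\mapsto\phi_j/\omega_j$ identifies $\Lambda_0$ with the unit ball of $\Omega[z]/(g)$, and $S_\alpha$ with multiplication by $Z_0-\zeta_0$.

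For $i<q$ we have $\psi_i(\zeta_0,\dots,\zeta_i)=\pi_{i+1}\zeta_{i+1}$, and hence
\[
\Lambda_i/(Z_i-\zeta_i)=\Lambda_{i+1}/\bigl(\pi_{i+1}(Z_{i+1}-\zeta_{i+1})\bigr).
\]
So the elementary divisors of $Z_i-\zeta_i$ on $\Lambda_i$ are $\pi_{i+1}$ times those of $Z_{i+1}-\zeta_{i+1}$ on $\Lambda_{i+1}$, together with units. If $g=g'$, then $q=r$ and $\Lambda_q/(Z_q-\zeta_q)=\cO$. If $g\ne g'$, then $\psi_q(\zeta_0,\dots,\zeta_q)$ is a unit by Lemma~\ref{branches}(2), and $\Lambda_q/(Z_q-\zeta_q)=0$ by Nakayama's lemma.

It follows that the $j$-th largest valuation of an elementary divisor of $S_\alpha$ on $\Lambda_0$ is
\[
\sum_{1\le i\le q,\ \ j\le\deg g/e_i}\bw\cdot\bl_i ,
\]
except that it is $\infty$ when $g=g'$ and $j=1$.

Parametrize the path to $g'$ by $\lambda\in[0,\infty)$, giving each bounded edge length $\bw\cdot\bl_\eps$ and the last edge infinite length. Let $\lambda$ lie in the interior of an edge $\eps$. The number of elementary divisors on $\Lambda_0$ with valuation $>\lambda$ is then $\deg g/e_\eps$ if the path to $g$ contains $\eps$, and $0$ otherwise. Summing over $g$ gives $m_\eps$, by Lemma~\ref{branches}(3). Among the $n-c$ smallest valuations, exactly $(m_\eps-c)_+$ therefore exceed $\lambda$. Integration in $\lambda$ gives \eqref{oneroot}.
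\end{proof}

\subsection{An extremal property}

In the tame case the next result is the non-archimedean form of Weyl's inequality between eigenvalues and singular values \cite{We}. In the wild case $S_\alpha$ need not be diagonal in any orthogonal basis, and it is essential that the competing norms be defined over $E$.

\begin{proposition}\label{weyl}
For every norm $N$ on $V=E[z]/(f)$, every $\alpha\in\Omega$ and every $k$,
\[
\sigma_k(S_\alpha,N)\le\sigma_k(S_\alpha,N_f).
\]
\end{proposition}

\begin{proof}
Suppose first that $V=V'\times V''$ is a product of two nonzero algebras. Take an orthogonal basis for $N$ which contains a basis of $V'$. The matrix of $S_\alpha$ is block triangular, and a product of minors of the two diagonal blocks is a minor of $S_\alpha$. Hence
\[
\sigma_k(S_\alpha,N)\le\min_{k'+k''=k}\bigl(\sigma_{k'}(S_\alpha|_{V'},N')+\sigma_{k''}(S_\alpha|_{V''},N'')\bigr),
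\]
where $N'$ and $N''$ are the induced norms on $V'$ and on $V/V'=V''$. For $N=N_f$ this is an equality. By induction we may assume that $V$ is a field, so that $N_f$ is its valuation. We may also assume $\bigwedge^kS_\alpha\neq0$.

By \eqref{sigma}, the function $\sigma_k(S_\alpha,\cdot)$ is Lipschitz, and it is concave along geodesics. So the set $\mathcal C$ of norms $N'$ with $\sigma_k(S_\alpha,N')\ge\sigma_k(S_\alpha,N)$ is nonempty, closed and convex. An element $h\in V^\times$ acts on the building by the isometry
\[
(h*N')(y)=N'(hy)-N_f(h).
\]
This isometry fixes $N_f$. It preserves $\mathcal C$, since multiplication by $h$ commutes with $S_\alpha$. Hence it fixes the point $N^*\in\mathcal C$ nearest to $N_f$. Taking $y=1$, we get $N^*(h)=N_f(h)+N^*(1)$ for all $h$. Adding a constant to a norm does not change $\sigma_k$, so $N_f\in\mathcal C$.
\end{proof}

\section{Transversal sections}\label{sec-sections}

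\subsection{Superadditivity}

Let $\bw',\bw''\in\N^d\setminus\{\mathbf0\}$ and $\bw=\bw'+\bw''$. Write $v',v'',v$ for the corresponding valuations. On $R^\circ$ we have
\begin{equation}\label{super}
v(r)\ge v'(r)+v''(r).
\end{equation}
The nonzero elements for which equality holds form a multiplicative set. Let $\cA\subset K$ be the localization of $R^\circ$ at this set. Then \eqref{super} holds on $\cA$.

The next lemma is a form of the freeness of reflexive modules in dimension two, as used in the theory of parabolic bundles.

\begin{lemma}\label{basis}
Let $N'$ and $N''$ be norms with rational weights on $K_{\bw'}^n$ and $K_{\bw''}^n$. Then $\cA^n$ has an $\cA$-basis which is orthogonal for both norms.
\end{lemma}

\begin{proof}
Multiplying $\bw',\bw'',N',N''$ by one positive integer, we may assume that all values are integers. For $i,j\in\Z$ let $R^\circ_{ij}$ be the set of $r\in R^\circ$ with $v'(r)\ge i$ and $v''(r)\ge j$. Define $\cA_{ij}$ in the same way. Consider the bigraded ring
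\[
\mathcal R_0=\bigoplus_{i,j}R^\circ_{ij}\,U^{-i}W^{-j}\subset R^\circ[U^{\pm1},W^{\pm1}].
\]
Every element of $R^\circ$ is a finite $R$-linear combination of monomials of its expansion. So $\mathcal R_0$ is generated over $R$ by $U$, $W$ and the elements $(x_lU^{-w'_l}W^{-w''_l})^{\pm1}$, and it is noetherian.

Splitting the expansion of $r\in R^\circ_{ij}$ shows that $rU^{-i}W^{-j}\in(U,W)$ if and only if $v(r)>i+j$. Thus $(U,W)$ is prime. Inverting the homogeneous elements outside it gives the noetherian ring
\[
\mathcal R=\bigoplus_{i,j}\cA_{ij}U^{-i}W^{-j},
\]
in which $(U,W)$ is the unique maximal homogeneous ideal.

Put $M_{ij}=\{h\in\cA^n: N'(h)\ge i,\ N''(h)\ge j\}$ and $\mathcal M=\bigoplus M_{ij}U^{-i}W^{-j}$. Each of $N',N''$ differs from the corresponding coordinate norm by a bounded function. Hence $\mathcal M\subset(UW)^{-q}\mathcal R^n$ for some $q$, and $\mathcal M$ is finitely generated. The identity $M_{i+1,j}\cap M_{i,j+1}=M_{i+1,j+1}$ shows that $U,W$ is a regular sequence on $\mathcal M$. The same holds for $\mathcal R$. By the Koszul resolution, $\operatorname{Tor}_1^{\mathcal R}(\mathcal M,\mathcal R/(U,W))=0$. Graded modules over $\mathcal R/(U,W)$ are free, so the graded Nakayama lemma shows that $\mathcal M$ has a homogeneous basis $h_lU^{-a'_l}W^{-a''_l}$. This means that
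\[
M_{ij}=\bigoplus_l\cA_{i-a'_l,\,j-a''_l}\,h_l\qquad\text{for all }i,j.
\]
So $(h_l)$ is a basis of $\cA^n$. Taking the union over $j$, we get $N'(\sum c_lh_l)=\min(v'(c_l)+a'_l)$ for $c_l\in\cA$. This extends to $c_l\in K$, and by density to $c_l\in K_{\bw'}$. The argument for $N''$ is the same.
\end{proof}

\begin{proposition}\label{superadd}
We have $\theta_c(\bw'+\bw'')\ge\theta_c(\bw')+\theta_c(\bw'')$.
\end{proposition}

\begin{proof}
Identify $\cA[z]/(f)$ with $\cA^n$, and apply Lemma~\ref{basis} to the norms $N_f$ over $K_{\bw'}$ and $K_{\bw''}$. We obtain a basis $(h_l)$ with weights $a'_l$ and $a''_l$. In this basis the matrix of multiplication by $z$ has entries in $\cA$. So the minors of size $n-c$ of $S_\alpha$ are the values $P_{IJ}(\alpha)$ of polynomials $P_{IJ}\in\cA[z]$. With new variables $Y_{IJ}$, form the resultant
\[
Q=\prod_{f(\alpha)=0}\ \sum_{I,J}P_{IJ}(\alpha)Y_{IJ}\ \in\ \cA[Y].
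\]

Extend $v'$ to $\cA[Y]$ as the Gauss valuation with $v'(Y_{IJ})=a'_I-a'_J$. Extend $v''$ in the same way using $a''$, and $v$ using $a'+a''$. By \eqref{super}, applied to each coefficient, $v(Q)\ge v'(Q)+v''(Q)$.

Gauss valuations are multiplicative, so \eqref{sigma} gives $v'(Q)=\theta_c(\bw')$ and $v''(Q)=\theta_c(\bw'')$. Likewise $v(Q)=\sum_\alpha\sigma_{n-c}(S_\alpha,N)$, where $N$ is the norm on $K_\bw[z]/(f)$ with orthogonal basis $(h_l)$ and weights $a'_l+a''_l$. By Proposition~\ref{weyl}, $v(Q)\le\theta_c(\bw)$.
\end{proof}

\subsection{Black boxes in curve sections}\label{sec-proof}

\begin{lemma}\label{special}
Let $\cT$ be a Newton tree of $f$. Let $\bw\gg0$ be a primitive integer vector which selects a vertex of $\Delta(\phi_\eps)$ for each edge $\eps$ ending with a black box. Then $f_\bw$ has a Newton tree obtained from $\cT$ as follows. Degrees and multiplicities are kept, and each length $\bl_\eps$ becomes $\bw\cdot\bl_\eps$. An edge $\eps$ ending with a black box becomes a bounded edge of length $\tau_{\phi_\eps}(\bw)-\bw\cdot\brho_\eps$, followed by a tree whose multiplicities are smaller than $m_\eps$.
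\end{lemma}

\begin{proof}
We argue by induction from the root. Let $\mu$ be a vertex of $\cT$, and suppose that replacing each $\bt_i$ by $\bw\cdot\bt_i$ gives a vertex of the tree of $f_\bw$. Its valuation extends $\mu_\bw$. Its graded ring is $\widehat G[T]$, where $\widehat G$ is obtained from $G$ by inverting the nonzero $\bw$-homogeneous elements of $\Bbbk[\bX^{\pm1}]$.

As $G$ is factorial, the monic irreducible factors of $\In_\mu(f)$ remain irreducible over $\widehat G$. Each $\phi_\eps$ is a key over $\cO_\bw$, with the same multiplicity. Its polyhedron is empty if $\Delta(\phi_\eps)$ is empty. Otherwise it is $[\tau_{\phi_\eps}(\bw),\infty)$, with vertex polynomial $F_\bu$, where $\bu$ is the vertex selected by $\bw$.

Suppose that $F_\bu=(T'-C)^{m_\eps}$ with $C$ in the fraction field of $G'$. Then $C$ is integral over $G'$, so $C\in G'$ and $\bu$ is solvable, which is false. Thus $\phi_\eps$ is prepared over $\cO_\bw$, and the induction continues. Multiplicities drop after every bounded edge, which gives the last assertion.
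\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $\bw'\in\N^d\setminus\{\mathbf0\}$ put
\[
\eta_c(\bw')=\theta_c(\bw')-\sum_iw'_i\,\theta_c(\one_i).
\]
This function is homogeneous. By Proposition~\ref{superadd} it is superadditive and nonnegative. By Proposition~\ref{formula} and \eqref{convex}, the difference of the two sides of \eqref{ineq} is $\sum_c\kappa_c\eta_c(\bw)$, with all $\kappa_c>0$. This proves \eqref{ineq}.

Clearly (b) implies (a). Proposition~\ref{formula} shows that (a) implies (c), and gives the formula for $D_s(\cT)$.

Assume (c). Then $\eta_c(\bw)=0$ for all $c$. Given $\bw'$, choose an integer $q$ with $q\bw-\bw'\gg0$. From
\[
0=\eta_c(q\bw)\ge\eta_c(\bw')+\eta_c(q\bw-\bw')
\]
we get $\eta_c(\bw')=0$. So every $\theta_c$ is linear.

Suppose that a Newton tree $\cT$ has a black box. Let $m\ge2$ be the largest multiplicity of an edge ending with a black box, and let $\mathcal E$ be the set of such edges of multiplicity $m$. Take $c=m-1$. Edges of multiplicity $<m$ do not contribute to $\Theta_c$. Hence, for every $\bw'$ as in Lemma~\ref{special},
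\[
\theta_{c}(\bw')=\bw'\cdot\Theta_{c}(\cT)+m\sum_{\eps\in\mathcal E}e_\eps\bigl(\tau_{\phi_\eps}(\bw')-\bw'\cdot\brho_\eps\bigr).
\]
The directions of these $\bw'$ are dense in the positive orthant. The functions $\tau_{\phi_\eps}$ are continuous and concave, and a positive combination of them is linear. So each of them is linear, and $\Delta(\phi_\eps)$ has only one vertex for $\eps\in\mathcal E$. This contradiction proves (b).
\end{proof}

\subsection{Sharpness of the criterion}

\begin{example}\label{sharp}
Let $R=\Bbbk[[x,y]]$ with $p>0$, and let
\[
f=(z^p-x)(z^p-x-y^p).
\]
The root has one edge, of multiplicity $2p$. The vertices of $\Delta(z)$ are $(1/p,0)$ and $(0,1)$, with polynomials $(T'^p-X)^2$ and $T'^p(T'-Y)^p$. Neither is solvable, so this edge ends with a black box. The bounded edges of the three sections are as follows.
\[
\begin{array}{c|c|c|c}
\bw&\text{keys}&(e,m,\ell)&D_s\\ \hline
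(1,1)&z,\ \ z^p-x&(1,2p,\frac1p),\ (p,2,p-1)&2(2p-1)^s+2p(p-1)\\
(1,0)&z,\ \ z-y&(1,p,\frac1p),\ (1,p,\frac1p)&2(p-1)^s\\
(0,1)&z^p-x&(p,2,p)&2p^2
\end{array}
\]
The difference of the two sides of \eqref{ineq} is $2\bigl((2p-1)^s-(p-1)^s-p\bigr)$. It vanishes for $s=1$, in spite of the black box, and it is negative for $s<1$. So Theorem~\ref{main} fails for every $s\le1$ in every positive characteristic.
\end{example}

\section{Quasi-ordinary polynomials and semigroups}\label{sec-qo}

\subsection{The tame case}

\begin{cor}\label{tame}
Suppose that $f$ is separable and that the order of its Galois group is invertible in $\Bbbk$. This holds for every reduced $f$ if $p=0$ or $p>n$. Then $f$ is quasi-ordinary if and only if a Newton tree $\cT$ of $f$ has no black boxes. In that case $\Disc(f)$ is $\bx^{D_1(\cT)}$ times a unit.
\end{cor}

\begin{proof}
Let $\bw\in\N^d\setminus\{\mathbf0\}$, and let $L$ be a factor of $K_\bw[z]/(f)$. Its degree is invertible in $\Bbbk$. We have $v(\Tr h)\ge v(h)$ on $L$, and $\Tr(h\cdot h^{-1})$ is a unit for $h\ne0$. So the trace form identifies the valuation of $L$ with its dual norm. The unit ball of $\Omega\otimes L$ therefore has unit discriminant, and it is a product of copies of $\cO$. Hence the elementary divisors of $S_\alpha$ are the differences $\beta-\alpha$, where $\beta$ runs over the roots of $f$. In particular $\theta_1(\bw)=v_\bw(\Disc f)$.

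If $\cT$ has no black boxes, Proposition~\ref{formula} gives $v_\bw(\Disc f)=\bw\cdot D_1(\cT)$ for all $\bw$. So $D_1(\cT)$ is the only vertex of $\cN(\Disc f)$, as required.

Conversely, let $f$ be quasi-ordinary. Its splitting field is unramified over $R^\circ$, of degree invertible in $\Bbbk$. By Abhyankar's lemma \cite[Exp.~XIII, \S5]{SGA}, the roots lie in the regular local ring $R^{\rm sh}[x_1^{1/q},\dots,x_d^{1/q}]$ for some $q$, where $R^{\rm sh}$ is the strict henselization. The differences of distinct roots divide the discriminant, so $\alpha-\beta$ is $\bx^{\ba_{\alpha\beta}}$ times a unit. For fixed $\alpha$ the exponents $\ba_{\alpha\beta}$ are totally ordered, because $(\alpha-\beta)-(\alpha-\beta')$ is again a monomial times a unit. Thus $\theta_c(\bw)$ is the value of $\bw$ on the sum, over all $\alpha$, of the $n-c$ smallest exponents $\ba_{\alpha\beta}$. It is linear in $\bw$, and Theorem~\ref{main} applies.
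\end{proof}

\begin{remark}
The hypothesis cannot be dropped, already for $n=p$. Over $\Bbbk[[x,y]]$, the polynomial $z^p+x(x+y)z+x$ has no black boxes, and its discriminant is $\pm x^p(x+y)^p$. The polynomial $z^p+xyz+x+y$ has a black box, and its discriminant is $\pm x^py^p$. Similar examples appear in \cite{MS2}.
\end{remark}

\subsection{Semigroups}

Let $\Bbbk$ be algebraically closed and $f$ irreducible. Put $A=R[z]/(f)$, with fraction field $L$. Let $\bw$ be generic, and let $\nu$ be an extension of $v_\bw$ to $L$. Its residue field is $\Bbbk$. Each value of $\nu$ is $\bw\cdot\ba$ for a unique $\ba\in\frac1{n!}\Z^d$, which we call its \emph{exponent}. Let $\Gamma_\nu\subset\Q^d$ be the semigroup of exponents of the nonzero elements of $A$.

\begin{theorem}\label{semigroup}
A Newton tree of $f$ has no black boxes if and only if $\Gamma_\nu$ is independent of the generic vector $\bw$ and of the extension $\nu$.
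\end{theorem}

\begin{proof}
Suppose that there are no black boxes. Then $f$ is the only arrow-head. The valuation $\nu_\bw^f$ of Lemma~\ref{branches} has the orthogonal basis $b_0,\dots,b_{n-1}$, so by the fundamental inequality it is the only extension of $v_\bw$. Its semigroup is $\bigcup_{j<n}(\bga_j+\N^d)$, which does not depend on $\bw$.

Conversely, suppose that all the $\Gamma_\nu$ are equal to one semigroup $\Gamma$. Every generic $\bw$ is nonnegative on $\Gamma$, so $\Gamma\subset\Q^d_{\ge0}$.

\emph{Step 1: each generic $v_\bw$ has only one extension.}
Let $\nu$ be an extension. By Dickson's lemma there are finitely many $g_i\in A$ whose exponents generate $\Gamma$ under translation by $\N^d$. Let $C=\max\nu(g_i)$. Given $h\in A$, we can raise its value by subtracting some $r\bx^\ba g_i$ with $r$ a unit of $R$. The set $\bw\cdot\Gamma$ is discrete and $R$ is complete, so iteration gives $h=\sum r_ig_i$ with $r_i\in R$ and $v_\bw(r_i)\ge\nu(h)-C$. Any other extension $\nu'$ thus satisfies $\nu'\ge\nu-C$ on $A$. Applying this to powers gives $\nu'\ge\nu$ on $A$, hence on $L=K\cdot A$. Taking inverses, we get $\nu'=\nu$.

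\emph{Step 2: the tree is a chain.}
By Hensel's lemma there is only one edge at the root, and it satisfies $em=n$. Consider any edge with $em=n$, with key $\phi$. Let $\bu$ be a vertex of $\Delta(\phi)$, selected by a generic $\bw$. Identify $L$ with the polynomials of degree $<n$, and let $N$ be the restriction to them of $\mu_{\bw,\bw\cdot\bu}$. The initial form $F_\bu$ of $f$ is monic of degree $m=n/e$. So $N(hh')\ge N(h)+N(h')$ on $L$, and the graded ring of $N$ is $G'[T']/(F_\bu)$.

By Step 1 and the spectral radius formula for multiplication by $h$, we have $\nu(h)=\lim_q N(h^q)/q$. Thus $\nu(h)\ge N(h)$, with equality exactly when the initial form of $h$ is not nilpotent. Since $\nu$ is multiplicative, a product of two homogeneous elements which are not nilpotent cannot vanish. So $F_\bu$ is a power of one irreducible polynomial. By induction and \eqref{conserve}, the tree is a chain, with $em=n$ on each edge.

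This irreducible polynomial is not linear, because $\phi$ is prepared. Two facts follow. First, $T'$ is not nilpotent, so $\nu(\phi)=\bw\cdot\bu$ and $\bu\in\Gamma$. Second, $\bu$ does not belong to the lattice $M$ of weights of $G'$; otherwise $F_\bu$ would split into linear factors, as $\Bbbk$ is algebraically closed.

\emph{Step 3: the chain does not end with a black box.}
Otherwise the last polyhedron $\Delta(\phi)$ has two vertices $\bu,\bu'$ joined by a compact edge. By Step 2 both lie in $\Gamma\setminus M$. Choose a generic $\bw$ which selects $\bu$ and is close enough to a normal vector of that edge that $\bw\cdot\bu'<2\,\bw\cdot\bu$. Since $\bu'\in\Gamma$, there is an element $h=\sum_{i<m}a_i\phi^i\in A$, with $\deg a_i<e$, of exponent $\bu'$.

The initial forms of the nonzero $a_i$ are units, so their exponents lie in $M\cap\Q^d_{\ge0}$. The terms with $i\ge2$ have value at least $2\,\bw\cdot\bu$, which exceeds $\nu(h)$. The terms $a_0$ and $a_1\phi$ cannot have the same finite value, since $\bu\notin M$. Therefore $\bu'$ is the exponent of one of them, so either $\bu'\in M$ or $\bu'\ge\bu$. The first is false by Step 2, and the second is false because $\bu$ and $\bu'$ are distinct vertices.
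\end{proof}

\end{document}
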